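\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lv}{\mathfrak{l}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ev}[1]{{#1}_{\bar 0}}
\newcommand{\od}[1]{{#1}_{\bar 1}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
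\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Baby Verma modules of queer Lie superalgebras]
{Baby Verma modules of the queer Lie superalgebra with arbitrary $p$-characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible baby Verma modules of the queer Lie superalgebra $\q(n)$ in
characteristic $p>2$ are determined for every $p$-character $\chi$. This removes
the semisimplicity hypothesis from a theorem of Wang and Zhao. For regular $\chi$
we find the composition factors of all baby Verma modules and the dimensions of
all simple modules. For arbitrary $\chi$ we classify the simple modules, the
blocks, and the projective simple modules of $U_\chi(\q(n))$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}
Let $K$ be an algebraically closed field of characteristic $p>2$, and let
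$\g=\q(n)$. Every simple $\g$-module is a quotient of a baby Verma module, so one
would like to know when a baby Verma module is itself simple. For Lie algebras of
reductive groups this question goes back to Rudakov \cite{Rud}, Weisfeiler--Kac
\cite{WK} and Friedlander--Parshall \cite{FP}; see also \cite{BG, Jan}.

Wang and Zhao \cite{WZ1, WZ2} began the corresponding theory for Lie
superalgebras. For $\q(n)$ they answered the question when the $p$-character is
semisimple, and they treated all $p$-characters of $\q(2)$. Later, Zhao \cite{Z}
studied semisimple $p$-characters of the basic classical Lie superalgebras, and
Ren, Shu, Yang and Zhang \cite{RSYZ} found the largest dimension of a simple
$\q(n)$-module. We know of no earlier irreducibility criterion for $n\ge 3$ that
covers the non-semisimple $p$-characters. This paper gives one for all $n$, all
$p>2$ and all $p$-characters.

\subsection{}
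Write a $p$-character as $\chi=\tr(X\,\cdot\,)$ with $X\in\gl(n)=\ev\g$. The baby
Verma modules $Z_\chi(\la)$ are defined when $X$ is upper triangular, and they are
indexed by
\[
\La_\chi=\{\la\in K^n \mid \la_i^p-\la_i=X_{ii}^p \text{ for all } i\}.
\]
If $r(\la)$ is the number of nonzero coordinates of $\la$ and $N=n(n-1)/2$, then
$\dim Z_\chi(\la)=(2p)^N2^{\lceil r(\la)/2\rceil}$. Put
\[
\phi(x,y)=(x+y)\prod_{j=1}^{p-1}(x-y-j),\qquad
\Phi(\la)=\prod_{i<j}\phi(\la_i,\la_j).
\]
The theorem of Wang and Zhao says that, for diagonal $X$, the module
$Z_\chi(\la)$ is simple exactly when $\Phi(\la)\ne0$. Our main result is the
following.

\begin{thma}[Theorem~\ref{th:main}]
Let $X$ be any upper triangular matrix and let $\la\in\La_\chi$. Then
$Z_\chi(\la)$ is simple if and only if both of the following hold:
\begin{itemize}
\item[(a)] there are no $i,j$ with $\la_i=-\la_j\neq0$;
\item[(b)] whenever $\dim\ker(X-c)\ge2$, the coordinates $\la_i$ with $X_{ii}=c$
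are nonzero and equal to one another.
\end{itemize}
\end{thma}

For diagonal $X$, conditions (a) and (b) together amount to $\Phi(\la)\ne0$. In
general $\Phi$ does not govern irreducibility. For regular nilpotent $X$ only (a)
remains, and it allows $\la$ to have any number of zero coordinates. For every
other nilpotent $X$ the simple baby Verma modules are the $Z_\chi(a,\dots,a)$ with
$a\in\Fp^\times$.

\subsection{}
Call $\chi$ \emph{regular} if all eigenspaces of $X$ are one-dimensional. In this
case we can go from irreducibility to the whole composition series. Let $k(\la)$
be the largest number of disjoint pairs $\{i,j\}$ with $\la_i=-\la_j\ne0$.

\begin{thmb}[Theorem~\ref{th:regular}]
If $\chi$ is regular, then $Z_\chi(\la)$ has length $2^{k(\la)}$, and each of its
composition factors has dimension $(2p)^N2^{\lceil r(\la)/2\rceil-k(\la)}$.
\end{thmb}

Theorem~\ref{th:regular} also names these factors and gives their multiplicities.
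We do not determine the composition multiplicities of reducible baby Verma modules
for non-regular $\chi$.

\subsection{}
We return to an arbitrary $p$-character. The \emph{core} of $\la$ is the multiset
left after deleting from $\la$ all zeros and $k(\la)$ pairs of opposite nonzero
coordinates.

\begin{thmc}[Theorems~\ref{th:simples} and~\ref{th:blocks}]
Let $X$ be in Jordan form, and let $W_\chi\subseteq S_n$ be the group of
permutations preserving each Jordan block. The simple $U_\chi(\g)$-modules are
parametrized by $\La_\chi/W_\chi$. The module attached to $\la$ is of type $Q$ if
and only if $r(\la)$ is odd. Two simple modules lie in the same block if and only
if their weights have the same core.
\end{thmc}

The polynomial $\Phi$ keeps a meaning for every $\chi$, as the next result shows.
It refines the semisimplicity criterion \cite[Theorem~3.10]{WZ2} to single blocks
and extends it to all $p$-characters.

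\begin{thmd}[Theorem~\ref{th:projective}]
For any upper triangular $X$, the projective simple $U_\chi(\g)$-modules are the
$Z_\chi(\la)$ with $\la_1\cdots\la_n\Phi(\la)\ne0$.
\end{thmd}

\subsection{}
Theorem A is proved in three steps. First, the composition factors of
$Z_\chi(\la)$ depend only on the conjugacy class of $X$ and on the multiset of
coordinates of $\la$. This is a queer version of a fact known for reductive Lie
algebras (cf.\ \cite{Jan2}), and it lets us put $X$ in Jordan form. Second, a single
Jordan block is handled by passing to Whittaker coinvariants. Third, the Jordan
blocks are put together by an irreducibility criterion for parabolic induction
(Proposition~\ref{prop:parabolic}). That criterion is obtained from the theorem of
Wang and Zhao by a degree count in the style of \cite{Rud}.

The second step is modelled on the classification, by Poletaeva and Serganova
\cite{PS}, of the simple modules over the principal finite $W$-algebra of $\q(n)$
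over $\mathbb C$. The element $\Xi$ and the operator $\delta$ of
Section~\ref{sec:regular} appear in their work, and our modules $P(b;\mu)$
correspond to their modules $S(\mathbf t,\la)$. We give direct proofs in
characteristic $p$, which need only two elements of the $W$-algebra. The freeness
argument in Lemma~\ref{lem:free} follows an idea of Skryabin (cf.\ \cite{Skr}).

\subsection{}
Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:classes} concerns the classes of baby Verma modules in the
Grothendieck group. Theorem B is proved in Section~\ref{sec:regular}, Theorem A in
Section~\ref{sec:general}, and Theorems C and D in Section~\ref{sec:blocks}.

\emph{Convention}: Modules are finite-dimensional and $\mathbb Z_2$-graded.
Isomorphisms may be even or odd, so a module is identified with its parity shift,
also in the Grothendieck group. The class of $M$ is written $[M]$. A simple module
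is of type $Q$ if it has an odd automorphism, and of type $M$ otherwise. Blocks
correspond to primitive even central idempotents.

\section{The preliminaries}\label{sec:prelim}

\subsection{The Lie superalgebra $\q(n)$}
The even and odd parts of $\g$ are both copies of $\gl(n)$. For $x\in\gl(n)$ we
denote the corresponding even element by $x$ and the odd one by $\bar x$, so that
\[
[x,y]=xy-yx,\qquad [x,\bar y]=\overline{xy-yx},\qquad [\bar x,\bar y]=xy+yx .
\]
In terms of the matrix units $e_{ij}$, put
\[
h_i=e_{ii},\qquad e_i=e_{i,i+1},\qquad f_i=e_{i+1,i},
\]
and let $H_i,E_i,F_i$ be their odd counterparts. In $U(\g)$ we have $H_i^2=h_i$ and
$F_i^2=0$. Let $\g=\n^-\oplus\h\oplus\n^+$ be the decomposition into strictly lower
triangular, diagonal and strictly upper triangular matrices.

For $\chi=\tr(X\,\cdot\,)$, the algebra $U_\chi(\g)$ is the quotient of $U(\g)$ by
the central elements $x^p-x^{[p]}-\chi(x)^p$, $x\in\ev\g$. We set $\chi(\od\g)=0$.
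If $\chi'$ corresponds to $g^{-1}Xg$ with $g\in GL_n(K)$, then conjugation by $g$
identifies $U_{\chi'}(\g)$ with $U_\chi(\g)$.

\subsection{The baby Verma modules}
Let $X$ be upper triangular, that is, $\chi(\n^+)=0$. For $\la\in\La_\chi$ we have
\begin{equation}\label{eq:cosets}
\la_i\mp\la_j\in\Fp \iff X_{ii}=\pm X_{jj}.
\end{equation}
There is a unique simple $\h$-module $V(\la)$ on which each $h_i$ acts by $\la_i$.
On it $H_i=0$ whenever $\la_i=0$, and the remaining $H_i$ generate a nondegenerate
Clifford algebra. Thus $\dim V(\la)=2^{\lceil r(\la)/2\rceil}$, and $V(\la)$ is of
type $Q$ exactly when $r(\la)$ is odd. Letting $\n^+$ act by zero, put
\begin{align*}
Z_\chi(\la)&=U_\chi(\g)\otimes_{U_\chi(\h\oplus\n^+)}V(\la),\\
M_\chi(\la)&=U_\chi(\g)\otimes_{U_\chi(\ev\h\oplus\n^+)}K_\la ,
\end{align*}
where $K_\la$ is one-dimensional. Every simple $U_\chi(\g)$-module is a quotient of
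some $Z_\chi(\la)$. The second module has dimension $(2p)^N2^n$ for all $\la$,
which makes it convenient in families, and
\begin{equation}\label{eq:MZ}
[M_\chi(\la)]=2^{\,n-\lceil r(\la)/2\rceil}\,[Z_\chi(\la)].
\end{equation}

\subsection{Levi subalgebras}
A division of $\{1,\dots,n\}$ into intervals, which we call \emph{segments}, gives a
decomposition $\g=\uu^-\oplus\lv\oplus\uu^+$ with $\lv=\bigoplus_s\q(n_s)$. For a
$U_\chi(\lv)$-module $L$, on which we let $\uu^+$ act by zero, put
\[
\Ind L=U_\chi(\g)\otimes_{U_\chi(\lv\oplus\uu^+)}L .
\]
This functor is exact. It takes the baby Verma module $Z^{\lv}_\chi(\la)$ of $\lv$
to $Z_\chi(\la)$. We write $\la^{(s)}$ for the part of $\la$ in the $s$th segment.

Let $L_s$ be simple $U_\chi(\q(n_s))$-modules, exactly $q$ of which are of type $Q$.
Then $\bigotimes_sL_s$ is a direct sum of $2^{\lfloor q/2\rfloor}$ copies of a
simple module $\circledast_sL_s$, which is of type $Q$ exactly when $q$ is odd. Each
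simple $U_\chi(\lv)$-module arises in this way from a unique tuple $(L_s)$. These
are standard facts on tensor products of superalgebras; see \cite[\S2]{BK}.

\begin{lemma}\label{lem:levi}
Suppose that, for each $s$, the baby Verma module $Z_s$ of $\q(n_s)$ with weight
$\la^{(s)}$ is simple and has the same type as $V(\la^{(s)})$. Then
$Z^\lv_\chi(\la)$ is simple.
\end{lemma}

\begin{proof}
The module $\bigotimes_sZ_s$ has length $2^{\lfloor q/2\rfloor}$. It is induced from
$\bigotimes_sV(\la^{(s)})$, so it is also a direct sum of $2^{\lfloor q/2\rfloor}$
copies of $Z^\lv_\chi(\la)$.
\end{proof}

\subsection{Quoted results}
We shall use the following theorem, and two families of central elements.

\begin{theorem}[{\cite[Theorem~3.4]{WZ2}}]\label{th:WZ}
If $X$ is diagonal and $\la\in\La_\chi$, then $Z_\chi(\la)$ is simple if and only if
$\Phi(\la)\ne0$.
\end{theorem}

Let $\rho$ be half the sum of the positive roots of $\gl(n)$. The Capelli elements
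$C_1,\dots,C_n$ are central in $U(\gl(n))$. On a highest weight module of highest
weight $\mu-\rho$ they act by the elementary symmetric polynomials in
$\mu_1,\dots,\mu_n$.

Sergeev \cite{Ser} constructed even central elements $z_1,z_2,\dots$ of $U(\g)$; see
\cite[\S8]{BK} for characteristic $p$. They act on a vector of weight $\la$ killed
by $\n^+$ by the scalars $z_m(\la)$ given by
\begin{equation}\label{eq:sergeev}
1-2\sum_{m\ge1}z_m(\la)u^{-m}
=\prod_{i=1}^n\frac{u-\la_i(\la_i+1)}{u-\la_i(\la_i-1)} .
\end{equation}
Both the elements and this polynomial identity are defined over $\mathbb Z$, so the
identity holds for all $\la\in K^n$. It is needed only in Section~\ref{sec:blocks}.

\section{The classes of baby Verma modules}\label{sec:classes}

\subsection{Change of the Borel subalgebra}

\begin{proposition}\label{prop:class}
Let $X$ and $X'=g^{-1}Xg$ be upper triangular, with $p$-characters $\chi$ and
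$\chi'$. Suppose that $\la'\in\La_{\chi'}$ is a permutation of $\la\in\La_\chi$.
Then $[Z_\chi(\la)]=[Z_{\chi'}(\la')]$ under the identification given by $g$.
\end{proposition}

\begin{proof}
Call $(X,g,\la)$ a \emph{datum} if $g^{-1}Xg$ is upper triangular, with
$p$-character $\chi'$ say, and $\la\in\La_{\chi'}$. Here $X$ may be any matrix. Using
$g$, regard $M_{\chi'}(\la)$ as a $U_\chi(\g)$-module. Up to isomorphism it depends
on $g$ only through the $X$-stable flag defined by the columns of $g$. Say that two
data with the same $X$ are \emph{equivalent} if their modules have the same class.
By \eqref{eq:MZ}, we must show that this happens whenever the two weights are
permutations of each other.

Equivalence is a Zariski closed condition on pairs of data. Indeed, in a PBW basis
the matrix of any $u\in U(\g)$ depends regularly on the datum. By the
Brauer--Nesbitt theorem, the characteristic polynomials of these matrices determine
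the ungraded composition factors, and these in turn determine the class.

\emph{Step 1: the generic case.} Suppose that $X$ has distinct eigenvalues and
$\Phi(\la)\ne0$. We may take $X$ diagonal. By \eqref{eq:cosets}, we then have to
compare the baby Verma modules with one weight $\la\in\ev\h^*$ for different Borel
subalgebras containing $\h$. All of them are simple by Theorem~\ref{th:WZ}. It is
enough to compare $\n^+$ with its image $\n'$ under a simple reflection $s_i$. The
nonzero subspace $f_i^{p-1}F_iV(\la)$ of $Z_\chi(\la)$ has weight $\la$ and is killed
by $\n'$. This gives a nonzero homomorphism between the two simple modules.

\emph{Step 2: two flags.} Given two $X$-stable flags, choose a basis in which the
first is the standard flag and the second is its image under a permutation matrix
$w$. Let $\mathcal Y$ be the variety of pairs $(X,\la)$ such that $X$ stabilizes
both flags and $\la\in\La_\chi$. It is irreducible, because it is parametrized by
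the permitted off-diagonal entries of $X$ and by $\nu\in K^n$, with $\la_i=\nu_i^p$
and $X_{ii}=\nu_i^p-\nu_i$. By Step 1, the data $(X,1,\la)$ and $(X,w,w^{-1}\la)$ are
equivalent on a dense subset of $\mathcal Y$. Hence they are equivalent on all of
$\mathcal Y$.

\emph{Step 3: a transposition.} For upper triangular $X$ with $X_{i,i+1}\neq0$, put
\[
g=1+\frac{X_{i+1,i+1}-X_{ii}}{X_{i,i+1}}\,e_{i+1,i}.
\]
Then $g^{-1}Xg$ is upper triangular, with the $i$th and $(i+1)$st diagonal entries
interchanged. The same density argument shows that $(X,1,\la)$ and $(X,g,s_i\la)$ are
equivalent. If $X_{ii}=X_{i+1,i+1}$, then $g=1$, so $(X,1,\la)$ is equivalent to
$(X,1,s_i\la)$. By closedness, this last equivalence also holds when $X_{i,i+1}=0$.

Now take any two data with the same $X$ whose weights are permutations of each other.
By Step 2 we may move both to one flag, chosen so that equal diagonal entries are
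adjacent. By \eqref{eq:cosets}, the two weights then differ by a product of
transpositions of the kind treated in Step 3.
\end{proof}

The diagonal entries of a triangular form of $X$ can be put in any order. So
Proposition~\ref{prop:class} allows us to reorder the coordinates of $\la$ at will
when we study composition factors.

\subsection{Linear independence}

\begin{proposition}\label{prop:indep}
Choose one $\la\in\La_\chi$ for each multiset of coordinates that occurs in
$\La_\chi$. Then the classes $[Z_\chi(\la)]$ are linearly independent.
\end{proposition}

\begin{proof}
The finite set $\mathcal O=S_n\La_\chi$ is stable under translation by $\Fp^n$. Let
$\Q[\mathcal O]$ have basis $\{e^\mu\}$, and let
$\pi:\Q[\mathcal O]\to\Q[\mathcal O/S_n]$ be the projection. For a
$U_\chi(\g)$-module $M$, let $\ch M\in\Q[\mathcal O/S_n]$ record the dimensions of
the joint generalized eigenspaces of $C_1,\dots,C_n$. It depends only on $[M]$.

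Filter $Z_\chi(\la)$ by the number of odd elements applied to $V(\la)$. By the PBW
theorem, the sections are the $\ev\g$-modules induced from
$\bigwedge^j(\od\g/(\od\h\oplus\od\n^+))\otimes V(\la)$. So $Z_\chi(\la)$ is filtered
by baby Verma modules of $\gl(n)$. Their highest weights are
$\la-\sum_{\alpha\in I}\alpha$, where $I$ runs over the sets of positive roots, and
each $I$ contributes $\dim V(\la)$ times. Hence
\[
\ch Z_\chi(\la)=p^N\dim V(\la)\;\pi(\Sigma\, e^\la),\qquad
\Sigma=\prod_{\alpha>0}(e^{\alpha/2}+e^{-\alpha/2})\in\Q[\Fp^n].
\]
The element $\Sigma$ is $S_n$-invariant. It is also a unit, since
$(1+x)\sum_{j=0}^{p-1}(-x)^j=2$ whenever $x^p=1$. Therefore it induces an invertible
operator on $\Q[\mathcal O/S_n]$, and the proposition follows.
\end{proof}

\section{Modular representations with regular $p$-characters}\label{sec:regular}

A regular matrix is conjugate to an upper triangular matrix satisfying
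\begin{equation}\label{eq:bidiag}
X_{i,i+1}=1,\qquad X_{ij}=0\quad(j>i+1),
\end{equation}
and the diagonal entries can be put in any prescribed order.

\subsection{Coinvariants}
In this subsection $X$ satisfies \eqref{eq:bidiag}. Then $\chi$ defines a
one-dimensional $U_\chi(\n^-)$-module. Let $J$ be the right ideal of $U_\chi(\g)$
generated by the elements $y-\chi(y)$ with $y\in\n^-$, and put $\Gamma(M)=M/JM$. The
PBW theorem gives $\Gamma(Z_\chi(\la))=V(\la)$.

\begin{lemma}\label{lem:free}
For every $U_\chi(\g)$-module $M$ we have $\dim M=(2p)^N\dim\Gamma(M)$.
\end{lemma}

\begin{proof}
For $2\le m\le n$, let $\mathfrak a_m$ be the abelian subalgebra spanned by the
$e_{mj}$ and $\bar e_{mj}$ with $j<m$. Put
$\mathfrak p_m=\q(m-1)\oplus\mathfrak a_m$ and $A=U_\chi(\mathfrak a_m)$. We claim
that every $U_\chi(\mathfrak p_m)$-module $M$ is free over $A$.

With $y_j=e_{mj}-\chi(e_{mj})$ and $\eta_j=\bar e_{mj}$, we have
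\[
A=K[y_1,\dots,y_{m-1}]/(y_1^p,\dots,y_{m-1}^p)\otimes
\textstyle\bigwedge(\eta_1,\dots,\eta_{m-1}).
\]
For $j<m$, the operators $\ad e_{j,m-1}$ and $\ad\bar e_{j,m-1}$ are superderivations
of $A$. Since $\chi(e_{m,m-1})=1$, they agree with $-\partial/\partial y_j$ and
$\partial/\partial\eta_j$ up to terms with coefficients in $\rad A$. So they generate
the $A$-module of all superderivations, and the only ideals stable under them are $0$
and $A$.

Take a minimal set of homogeneous generators $v_i$ of $M$ over $A$. Let
$I\subseteq\rad A$ be the ideal generated by the coefficients of all homogeneous
relations $\sum a_iv_i=0$. Apply a homogeneous $z\in\q(m-1)$ to such a relation, and
express each $zv_i$ in terms of the generators. This shows that $[z,a_i]\in I$. Hence
$I=0$, which proves the claim.

Thus $\dim M=(2p)^{m-1}\dim M/(\rad A)M$. Since $\chi$ vanishes on
$[\mathfrak p_{m-1},\mathfrak a_m]$, the quotient $M/(\rad A)M$ is a
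$U_\chi(\mathfrak p_{m-1})$-module. Repeating the argument for $m=n,n-1,\dots,2$
leads from $M$ to $\Gamma(M)$.
\end{proof}

Put $\xi_i=(-1)^iH_i$, and define
\[
\Xi=\sum_i\xi_i,\qquad \Omega=\sum_{i<j}\xi_i\xi_j,\qquad
\Theta=\sum_ie_i+\Omega+\frac12\sum_ih_i^2 .
\]

\begin{lemma}\label{lem:operators}
The elements $\Xi$ and $\Theta$ act on $\Gamma(M)$, naturally in $M$. On
$\Gamma(Z_\chi(\la))=V(\la)$ they act as $\Xi$ and $\Omega+\frac12\sum_i\la_i^2$.
\end{lemma}

\begin{proof}
Put $G_i=(-1)^iF_i$. The $f_i$ and $G_i$ generate $\n^-$, so the right ideal $J$ is
generated by the $f_i-1$ and the $G_i$. It suffices to show that the brackets of
$f_i$ and $G_i$ with $\Xi$ and $\Theta$ lie in $J$. Their only nonzero brackets with
the $\xi_j$ are
\[
[f_i,\xi_i]=[f_i,\xi_{i+1}]=G_i,\qquad [G_i,\xi_i]=-[G_i,\xi_{i+1}]=f_i .
\]
Hence $[f_i,\Xi]=2G_i$ and $[G_i,\Xi]=0$. Moving $f_i$ and $G_i$ to the left, we find
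the following brackets modulo $J$:
\[
\begin{array}{c|ccc}
[\ ,\ ]&\sum_je_j&\Omega&\frac12\sum_jh_j^2\\[2pt] \hline
f_i& h_{i+1}-h_i& 1& h_i-h_{i+1}-1\\
G_i& -\xi_i-\xi_{i+1}& \xi_i+\xi_{i+1}& 0
\end{array}
\]
Each row sums to zero. The last assertion holds because the $e_i$ kill $V(\la)$.
\end{proof}

\begin{lemma}\label{lem:clifford}
If $k(\mu)=0$, then $\Xi$ and $\Omega$ generate the image of $U(\h)$ in
$\operatorname{End}V(\mu)$.
\end{lemma}

\begin{proof}
Discard the $\xi_i$ with $\mu_i=0$, which act by zero, and number the others
$\xi_1,\dots,\xi_r$ in their original order. Their span carries the nondegenerate form
$(\xi_i,\xi_j)=\delta_{ij}\mu_i$. The operator $\delta=\frac12\ad\Omega$ is skew for
this form, and
\[
\delta(\xi_j)=\mu_j\Big(\sum_{i<j}\xi_i-\sum_{i>j}\xi_i\Big).
\]
It is enough to show that $\Xi$ is a cyclic vector for $\delta$.

Suppose it is not. Then $\delta$ has an eigenvector $w=\sum w_i\xi_i$ orthogonal to
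$\Xi$, say $\delta w=\nu w$. Put $\sigma_i=\sum_{j\le i}\mu_jw_j$. These numbers are
not all zero, and $\sigma_0=\sigma_r=0$. The eigenvalue equation reads
$\nu w_i=-\sigma_i-\sigma_{i-1}$. Multiplying by $\mu_i$ gives
\[
(\nu+\mu_i)\sigma_i=(\nu-\mu_i)\sigma_{i-1}.
\]
Let $i$ be least with $\sigma_i\neq0$, and let $j>i$ be least with $\sigma_j=0$. Then
$\nu=-\mu_i$ and $\nu=\mu_j$. This contradicts $k(\mu)=0$.
\end{proof}

\subsection{A $\q(2)$ calculation}
Here $n=2$. We drop the index from $e_1,E_1,f_1,F_1$, and write $Z(a,-a)$ for
$Z_\chi(a,-a)$. Let $a\neq0$. On the two-dimensional module $V(a,-a)$, the element
$\zeta=H_1-H_2$ satisfies $\zeta^2=0$ and $[\zeta,H_1]=2a$. So its kernel and its image
are the same homogeneous line $Kv$. Let $Y(a)$ be the submodule of $Z(a,-a)$ generated
by $w=Fv$, and put
\[
D(a)=Z(a,-a)/Y(a)\quad(a\ne0),\qquad D(0)=Z(0,0).
\]
The next lemma is essentially contained in \cite[\S\S5--6]{WZ2}.

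\begin{lemma}\label{lem:q2}
Let $X$ be upper triangular, and let $(a,-a)\in\La_\chi$ with $a\ne0$.
\begin{enumerate}
\item The vector $w$ has weight $(a-1,1-a)$ and is killed by $\n^+$. Moreover,
$0<\dim Y(a)\le2p<\dim Z(a,-a)$.
\item If $X_{12}=1$, then $D(a)$ and $D(a-1)$ are simple of dimension $2p$, and
$Y(a)\cong D(a-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $ew=\zeta v=0$ and $Ew=(h_1+h_2)v=0$. Also $\zeta w=0$, because
$[H_1,F]=[H_2,F]=f$. So $W=Kw+KH_1w$ is an $\h$-module killed by $\n^+$. Since $Fw=0$
and $FH_1w=fw$, we get $Y(a)=K[f]W$. This proves (1).

If $X_{12}=1$, every dimension is divisible by $2p$ by Lemma~\ref{lem:free}. Hence
$Y(a)$, $D(a)$ and $D(a-1)$ are simple of dimension $2p$. A simple $\h$-submodule of $W$
gives a surjection $Z(a-1,1-a)\to Y(a)$. If $a=1$, it is an isomorphism by dimension.
If $a\ne1$, then $W\cong V(a-1,1-a)$, and $w$ spans the kernel of $\zeta$ on $W$. As
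$Fw=0$, the surjection kills $Y(a-1)$.
\end{proof}

Note that $V(a,-a)$ is of type $M$ for every $a$. So for any upper triangular $X$ and
any weight $\la=(a_1,-a_1,\dots,a_k,-a_k,\mu)$ in $\La_\chi$, we have
\begin{equation}\label{eq:stages}
Z_\chi(\la)\cong
\Ind\big(Z(a_1,-a_1)\otimes\dots\otimes Z(a_k,-a_k)\otimes V(\mu)\big),
\end{equation}
where the induction is from $\q(2)^{k}\oplus\q(1)^{n-2k}$.

\subsection{The composition factors}
Let $X$ satisfy \eqref{eq:bidiag}, and let $\la=(b_1,-b_1,\dots,b_k,-b_k,\mu)$ belong to
$\La_\chi$. The $b_j$ are allowed to be zero. Put
\[
P(b;\mu)=\Ind\big(D(b_1)\otimes\dots\otimes D(b_k)\otimes V(\mu)\big).
\]
This is a quotient of $Z_\chi(\la)$, of dimension $(2p)^N\dim V(\mu)$.

\begin{proposition}\label{prop:P}
If $k(\mu)=0$, then $P=P(b;\mu)$ is simple and has the same type as $V(\mu)$.
\end{proposition}

\begin{proof}
Put $\zeta_j=\xi_{2j-1}+\xi_{2j}$. In the notation of Lemma~\ref{lem:q2}, the vector
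$H_1w=fv-FH_1v$ of $Y(a)$ is congruent to $v$ modulo $JZ(a,-a)$. It follows that
$\Gamma(P)$ is a quotient of
\[
V(\la)\Big/\sum_j\zeta_jV(\la)\;\cong\; V(\mu).
\]
By Lemma~\ref{lem:free}, it is the whole of this space.

Let $\Xi_\mu$ and $\Omega_\mu$ be formed from the $\xi_i$ with $i>2k$. Then
\[
\Xi=\sum_j\zeta_j+\Xi_\mu,\qquad
\Omega=\sum_j(\zeta_j\xi_{2j}-h_{2j})+\sum_{j<l}\zeta_j\zeta_l
+\sum_j\zeta_j\Xi_\mu+\Omega_\mu .
\]
So on $\Gamma(P)=V(\mu)$, the element $\Xi$ acts as $\Xi_\mu$, and $\Theta$ acts as
$\Omega_\mu$ plus a scalar. By Lemma~\ref{lem:clifford}, $\Gamma(P)$ is simple under $\Xi$
and $\Theta$, of the same type as $V(\mu)$.

If $P'$ is a nonzero quotient of $P$, then $\Gamma(P')$ is a nonzero quotient of
$\Gamma(P)$, so it equals $\Gamma(P)$. Lemma~\ref{lem:free} gives $\dim P'=\dim P$. Thus $P$
is simple. An odd automorphism of $V(\mu)$ induces one of $P$, and an odd automorphism of
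$P$ induces one of $\Gamma(P)$. So the types agree.
\end{proof}

Choose $K^+\subset K\setminus\{0\}$ containing exactly one of $\pm a$ for each $a\neq0$. We
require that $K^+\cap\Fp=\{1,\dots,\frac{p-1}2\}$ and that $K^+\setminus\Fp$ be a union of
cosets of $\Fp$. Then $a-1\in K^+\cup\{0\}$ for all $a\in K^+$. Every weight $\la$ is a
permutation of
\begin{equation}\label{eq:normal}
(a_1,-a_1,\dots,a_k,-a_k,\mu),\qquad a_j\in K^+,\quad k=k(\la),\quad k(\mu)=0 .
\end{equation}
For $S\subseteq\{1,\dots,k\}$, let $\la_S$ be obtained from $\la$ by changing the
coordinates $a_j,-a_j$ into $a_j-1,1-a_j$ for each $j\in S$.

\begin{theorem}\label{th:regular}
Let $\chi$ be regular. The simple $U_\chi(\g)$-modules can be labelled $L_\chi(\la)$,
$\la\in\La_\chi$, so that the following hold.
\begin{enumerate}
\item $L_\chi(\la)\cong L_\chi(\la')$ if and only if $\la'$ is a permutation of $\la$.
\item $L_\chi(\la)$ has dimension $(2p)^N2^{\lceil r(\la)/2\rceil-k(\la)}$, and it is of type
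$Q$ if and only if $r(\la)$ is odd.
\item $[Z_\chi(\la)]=\sum_{S\subseteq\{1,\dots,k(\la)\}}[L_\chi(\la_S)]$, and all the summands
have the same dimension.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugate $X$ to the matrix \eqref{eq:bidiag} whose diagonal matches \eqref{eq:normal}, and
define $L_\chi(\la)=P(a;\mu)$. Part (2) follows from Proposition~\ref{prop:P}.

We check that the choices do not matter. For $b\in K^+\cup\{0\}$, Lemma~\ref{lem:q2} gives
\[
[D(b)]=
\begin{cases}
\sum_{j=0}^{b}(-1)^j[Z(b-j,j-b)], & b\in\{0,1,\dots,\frac{p-1}2\},\\[4pt]
\frac12\sum_{j=0}^{p-1}(-1)^j[Z(b-j,j-b)], & b\notin\Fp .
\end{cases}
\]
Suppose that all $b_j$ lie in $K^+\cup\{0\}$ and that $k(\mu)=0$. By \eqref{eq:stages}, these
formulas express $[P(b;\mu)]$ as a combination of classes of baby Verma modules. By
Proposition~\ref{prop:class}, this combination does not depend on the conjugating element.
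Nor does it change if we permute the $b_j$, permute $\mu$, or replace an entry $b_j=0$ by two
zero coordinates of $\mu$. So the simple module $P(b;\mu)$ depends only on the multiset
$\{b_1,-b_1,\dots,b_k,-b_k\}\cup\mu$.

By \eqref{eq:stages} and Lemma~\ref{lem:q2}, the baby Verma module of weight
\eqref{eq:normal} is filtered by the $2^k$ modules $P(b;\mu)$ with $b_j\in\{a_j,a_j-1\}$.
Together with Proposition~\ref{prop:class} this proves (3). In particular, every simple
module is some $L_\chi(\la)$. By Proposition~\ref{prop:indep}, there are at least as many
simple modules as multisets, and (1) follows.
\end{proof}

\begin{example}
Let $n=4$ and let $\chi$ be regular nilpotent. Then
\[
[Z_\chi(1,-1,1,-1)]=[L_\chi(1,-1,1,-1)]+2[L_\chi(1,-1,0,0)]+[L_\chi(0,0,0,0)].
\]
All three simple modules have dimension $(2p)^6$, and the last one is $Z_\chi(0)$.
\end{example}

\section{Modular representations with general $p$-characters}\label{sec:general}

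\subsection{An irreducibility criterion for parabolic induction}
Fix a division into segments. Let $\Phi_\uu(\la)$ be the product of the $\phi(\la_i,\la_j)$
over the pairs $i<j$ that lie in different segments.

\begin{proposition}\label{prop:parabolic}
Let $X$ be upper triangular with $\chi(\uu^-)=0$, and let $L$ be a simple quotient of
$Z^\lv_\chi(\la)$. Then $\Ind L$ is simple if and only if $\Phi_\uu(\la)\ne0$.
\end{proposition}

\begin{proof}
Give $e_{ij}$ and $\bar e_{ij}$ the degree $s(j)-s(i)$, where $s(i)$ is the number of the
segment containing $i$. Since $\chi(\uu^\pm)=0$, this grades $U_\chi(\g)$, and it grades
$\Ind L=U_0(\uu^-)\otimes L$ with $L$ in degree zero.

The algebra $U_0(\uu^\pm)$ is local and Frobenius. Its socle is its one-dimensional component
of extreme degree. This component is spanned by the product $\omega^\pm$ of the elements
$e_{ij}^{p-1}\bar e_{ij}$, taken in a fixed order over all $e_{ij}\in\uu^\pm$. The adjoint
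action of $\lv$ preserves the line $K\omega^\pm$. It is trivial there, because
$\ev\lv=[\od\lv,\od\lv]$. So $\omega^\pm$ supercommutes with $\lv$.

Every nonzero submodule of $\Ind L$ meets the $U_0(\uu^-)$-socle $\omega^-L$. It therefore
contains $\omega^-L$, which is a simple $\lv$-module. The submodule generated by $\omega^-L$
is $U_0(\uu^+)\omega^-L$, and its component of degree zero is $\omega^+\omega^-L$. Thus
$\Ind L$ is simple if and only if $\omega^+\omega^-L\neq0$. The element $\omega^+\omega^-$ is
even and commutes with $\lv$, so it acts on $L$ by a scalar.

To compute this scalar, regard $\omega^\pm$ as elements of $U(\g)$. Each is a product of
$d=p\dim\ev\uu^+$ root vectors. Let $U_d$ be the $d$th term of the PBW filtration. We have
$xU_d\subseteq U_d+U(\g)\n^+$ for $x\in\n^+$, and $\omega^+\omega^-$ has weight zero. Hence
\[
\omega^+\omega^-\equiv\sum_{|I|\text{ even}}c_IH_I \pmod{U(\g)\n^+},
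\]
where $H_I=\prod_{i\in I}H_i$ and $c_I$ is a polynomial in $h_1,\dots,h_n$ of degree at most
$d$. For nonempty $I$ of even size, $H_I$ has trace zero on $V(\la)$: either it acts by zero,
or conjugation by an $H_i$ with $i\in I$ changes its sign. As $\dim V(\la)$ is a power of
$2$, the scalar equals $c_\emptyset(\la)$. The polynomial $c_\emptyset$ does not depend on
$\chi$ or $L$.

It remains to identify $c_\emptyset$. Let $\mathcal U\subset K^n$ be the open set on which
$\la_i-\la_j\notin\Fp$ and $\la_i+\la_j\ne0$ for all $i\neq j$ in the same segment. For
$\la\in\mathcal U$, take the diagonal $X$ with $\la\in\La_\chi$. It is regular on each segment,
so $Z^\lv_\chi(\la)$ is simple by Theorem~\ref{th:regular} and Lemma~\ref{lem:levi}. Applying
the above to this module, and using Theorem~\ref{th:WZ}, we obtain
\[
c_\emptyset(\la)\neq0\iff Z_\chi(\la)\text{ is simple}\iff\Phi_\uu(\la)\neq0
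\qquad(\la\in\mathcal U).
\]
Now $\Phi_\uu$ is a product of $d$ linear factors. They define distinct hyperplanes, each of
which meets $\mathcal U$. So $c_\emptyset$ is nonzero and divisible by $\Phi_\uu$. Since
$\deg c_\emptyset\le d$, it is a nonzero scalar multiple of $\Phi_\uu$.
\end{proof}

\subsection{An irreducibility criterion for $Z_\chi(\la)$}

\begin{theorem}\label{th:main}
Let $X$ be upper triangular and let $\la\in\La_\chi$. Then $Z_\chi(\la)$ is simple if and
only if
\begin{itemize}
\item[(a)] $k(\la)=0$, and
\item[(b)] whenever $\dim\ker(X-c)\ge2$, the coordinates $\la_i$ with $X_{ii}=c$ are nonzero
and equal to one another.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (a) and (b) depend only on the conjugacy class of $X$ and on the multiset of
coordinates of $\la$. By Proposition~\ref{prop:class}, the same is true of the simplicity of
$Z_\chi(\la)$.

If (a) fails, we may assume that $\la=(a,-a,\mu)$ with $a\ne0$. Then $Z_\chi(\la)$ is reducible
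by \eqref{eq:stages} and Lemma~\ref{lem:q2}(1).

Assume (a). Put $X$ in Jordan form, and take the Jordan blocks as segments. By
Theorem~\ref{th:regular}, the baby Verma module of each segment is simple, of the same type as
$V(\la^{(s)})$. So $Z^\lv_\chi(\la)$ is simple by Lemma~\ref{lem:levi}. By
Proposition~\ref{prop:parabolic}, $Z_\chi(\la)$ is simple if and only if
$\phi(\la_i,\la_j)\ne0$ for all $i,j$ in different Jordan blocks.

By (a) and \eqref{eq:cosets}, $\phi(\la_i,\la_j)=0$ holds exactly when $X_{ii}=X_{jj}$ and
either $\la_i\ne\la_j$ or $\la_i=\la_j=0$. If (b) holds, no such pair lies in different Jordan
blocks, and $Z_\chi(\la)$ is simple. If (b) fails, there is such a pair whose eigenvalue has at
least two Jordan blocks. After permuting the coordinates that belong to this eigenvalue, the pair
lies in different Jordan blocks. Hence $Z_\chi(\la)$ is reducible.
\end{proof}

\section{The simple modules and the blocks}\label{sec:blocks}

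\subsection{Classification of the simple modules}
Let $X$ be in Jordan form, and take the Jordan blocks as segments. For $\la\in\La_\chi$, put
$L^\lv(\la)=\circledast_sL_\chi(\la^{(s)})$, where the factors are the modules of
Theorem~\ref{th:regular}. The passage from $\lv$ to $\g$ is the usual argument for graded
algebras with a triangular decomposition (cf.\ \cite{HN}).

\begin{theorem}\label{th:simples}
The module $\Ind L^\lv(\la)$ has a unique simple quotient $S_\chi(\la)$. The assignment
$\la\mapsto S_\chi(\la)$ is a bijection from $\La_\chi/W_\chi$ to the set of isomorphism classes
of simple $U_\chi(\g)$-modules. The module $S_\chi(\la)$ is a composition factor of
$Z_\chi(\la)$, and it is of type $Q$ if and only if $r(\la)$ is odd.
\end{theorem}

\begin{proof}
Let $L$ be a simple $U_\chi(\lv)$-module. Since $\uu^-$ acts nilpotently, no proper submodule of
$\Ind L$ maps onto $\Ind L/\uu^-\Ind L=L$. So every proper submodule lies in $\uu^-\Ind L$.
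Hence $\Ind L$ has a unique simple quotient $S$, and $S/\uu^-S\cong L$. It follows that $S$
determines $L$, and that $S$ and $L$ have the same type.

Every simple $U_\chi(\g)$-module arises in this way, because its space of $\uu^+$-invariants is
nonzero and contains a simple $\lv$-submodule. By Theorem~\ref{th:regular}, the simple
$U_\chi(\lv)$-modules are the $L^\lv(\la)$ with $\la\in\La_\chi/W_\chi$, and they have the
stated types. Finally, $L^\lv(\la)$ is a composition factor of $Z^\lv_\chi(\la)$ by
Theorem~\ref{th:regular}(3).
\end{proof}

\subsection{The blocks of $U_\chi(\g)$}
From now on $X$ is any upper triangular matrix.

\begin{lemma}\label{lem:oneblock}
All composition factors of $Z_\chi(\la)$ lie in one block.
\end{lemma}

\begin{proof}
Let $R=K[[t]]$. Put $\la(t)=\la+t\nu$, where $\nu\in K^n$ satisfies $\nu_i\ne\pm\nu_j$ for
$i\ne j$. Let $A$ be the quotient of $U(\g)\otimes R$ by the relations
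\[
h_i^p-h_i=\la_i(t)^p-\la_i(t),\qquad e_{ij}^p=X_{ji}^p\quad(i\ne j).
\]
Let $M$ be the $A$-module of highest weight $\la(t)$ defined in the same way as $M_\chi(\la)$.
Both $A$ and $M$ are free of finite rank over $R$. Modulo $t$ they become $U_\chi(\g)$ and
$M_\chi(\la)$.

An even central idempotent of $U_\chi(\g)$ lifts to an even idempotent $\epsilon\in A$. The lift
is central, since the $R$-summands $\epsilon A(1-\epsilon)$ and $(1-\epsilon)A\epsilon$ vanish
modulo $t$. Over an algebraic closure of $K((t))$, the algebra $A$ becomes a reduced enveloping
algebra with regular $p$-character, and $k(\la(t))=0$. By Theorem~\ref{th:regular} and
\eqref{eq:MZ}, all composition factors of $M$ over that field are isomorphic. So $\epsilon$ acts
on $M$ by $0$ or by $1$, and the same holds modulo $t$.
\end{proof}

\begin{theorem}\label{th:blocks}
Let $\la,\la'\in\La_\chi$. Then $Z_\chi(\la)$ and $Z_\chi(\la')$ lie in the same block if and
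only if $\la$ and $\la'$ have the same core.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:class}, permuting the coordinates does not change the block. Let
$\la=(a,-a,\mu)$ with $a\ne0$. By \eqref{eq:stages} and Lemma~\ref{lem:q2}(1), $Z_\chi(\la)$
contains a nonzero vector of weight $(a-1,1-a,\mu)$ killed by $\n^+$. So replacing $(a,-a)$ by
$(a-1,1-a)$ does not change the block either. Repeating this move, we can turn a pair $(a,-a)$
with $a\in\Fp$ into $(0,0)$. We can also turn a pair $(a,-a)$ with $a\notin\Fp$ into $(b,-b)$
for any $b\in a+\Fp$. The number of coordinates in each coset of $\Fp$ is fixed by $X$.
Therefore weights with the same core give the same block.

For the converse, put
\[
m_a(\la)=\#\{i\mid\la_i=a\}-\#\{i\mid\la_i=-a\}\in\mathbb Z\qquad(a\in K).
\]
These integers determine the core. At $u=a(a+1)$, the rational function in \eqref{eq:sergeev}
has order $m_a-m_{a+1}$ if $2a\ne-1$, and order $\frac12(m_a-m_{a+1})$ if $2a=-1$. If $\la$ and
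$\la'$ give the same block, then they give the same rational function. So
$m_a(\la)-m_a(\la')$ is constant as $a$ runs over a coset of $\Fp$. Its sum over the coset is
zero, because the sum of the $m_a$ depends only on $X$. Hence $m_a(\la)=m_a(\la')$ for all $a$.
\end{proof}

\subsection{The projective simple modules}

\begin{theorem}\label{th:projective}
A simple $U_\chi(\g)$-module is projective if and only if it is isomorphic to $Z_\chi(\la)$ for
some $\la\in\La_\chi$ with $\la_1\cdots\la_n\Phi(\la)\neq0$.
\end{theorem}

\begin{proof}
Let $L$ be a simple quotient of $Z_\chi(\la)$, and let $\mathcal B$ be its block. Since
$U_\chi(\g)$ is a Frobenius algebra (\cite[Proposition~2.1]{WZ2}), $L$ is projective if and only
if $\mathcal B$ acts faithfully on $L$.

The regular module of $U_\chi(\g)$ is filtered by the $M_\chi(\mu)$, $\mu\in\La_\chi$, each
occurring $(2p)^N$ times. So Theorem~\ref{th:blocks} gives
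\[
\dim\mathcal B=\beta\,(2p)^{2N}2^n,
\]
where $\beta$ is the number of weights in $\La_\chi$ with the same core as $\la$.

The parity of $r(\la)$ depends only on the core. By Theorems~\ref{th:simples}
and~\ref{th:blocks}, $L$ is therefore of type $Q$ exactly when $r(\la)$ is odd. The image of
$\mathcal B$ in $\operatorname{End}L$ has dimension $(\dim L)^2$ in type $M$, and half of that in
type $Q$. In both cases this dimension is at most $(2p)^{2N}2^{r(\la)}$, with equality if and
only if $L=Z_\chi(\la)$. Thus $L$ is projective if and only if $\beta=1$, $r(\la)=n$ and
$Z_\chi(\la)$ is simple.

Suppose that $r(\la)=n$. Then $\beta=1$ holds exactly when no two coordinates are opposite and no
two differ by an element of $\Fp^\times$, that is, when $\Phi(\la)\neq0$. In that case
$Z_\chi(\la)$ is simple by Theorem~\ref{th:main}.
\end{proof}

\end{document}
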